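\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage{mathtools,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cone}{\mathcal M}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Tetrahedron coverings without computation]{Parts of the tetrahedron
covering theorem without computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xue proved by a computer enumeration that the lattice covering density of a
tetrahedron is $125/63$. We simplify three parts of that proof: the covering
criterion, the verification of the optimal covering, and the sharp
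determinant bound on the extremal combinatorial type, including its equality
case. For the last part, the arithmetic--geometric mean inequality and five
elementary estimates replace an identity with $215$ terms. We do not obtain a
simpler proof of the whole theorem, because we do not replace the enumeration
that excludes the other types. For arbitrary lattices we prove by hand the
weaker lower bound $12/7$.
\end{abstract}
\maketitle

\section{Introduction}
How much of the solution of the lattice covering problem for a tetrahedron can
be checked by hand? If the translates of a convex body $K\subset\R^n$ by a
lattice $L$ cover space, the \emph{density} of the covering is
$\vol(K)/\covol(L)$. Its infimum over all such $L$ is denoted by $\theta^l(K)$.

In the plane, F\'ary~\cite{Fary} found the value $3/2$ for a triangle. For a
tetrahedron, work on abelian Cayley digraphs produced the \emph{$84$-shape},
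a covering of density $125/63$. Forcade and Lamoreaux~\cite{FL} attribute it to
Dougherty and Faber and to Fiduccia, Zito, and Mann, and show that it is
locally optimal. Optimization within a fixed combinatorial type was later
taken up by Cocke, Forcade, and Hall (see~\cite[Section~1]{Xue}).
Global optimality was conjectured by Dougherty and Faber~\cite{DF}.

Fu, Xue, and Zong~\cite{FXZ} proved the lower bound $25/18$ in 2023. In 2026
Xue~\cite[Theorem~1.2]{Xue} settled the conjecture and showed that the optimal
lattice is unique up to the symmetries of the tetrahedron. That proof starts
from a covering criterion and reduces the problem by computer to $1347$
combinatorial types. It excludes all but one of them and treats the last by a
polynomial identity. Afterwards Wang and Xue~\cite{WX} obtained the lower
bound $27/16$, even for translative coverings, by a short averaging argument.

The present paper falls short of a new proof of Xue's theorem. It shortens the
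first and last steps and leaves the enumeration between them untouched. None
of the proofs below uses a result of~\cite{Xue}.

\subsection{The criterion}
We follow the terminology of~\cite{Xue}. Points $v_0,\dots,v_n\in L$ are
\emph{admissible} if the bodies $K+v_i$ intersect. An \emph{admissible cycle}
is a finite integer combination $z$ of oriented simplices $[v_0,\dots,v_n]$
with admissible vertices, taken modulo $L$, whose boundary vanishes modulo
$L$. The vertices may be affinely dependent, and a simplex with a repeated
vertex counts as zero. Let $d_L(z)$ be the corresponding combination of the
numbers $\det[v_1-v_0,\dots,v_n-v_0]/\covol(L)$. The following result is due to
Lian and Xue~\cite[Theorem~1.1]{Xue}.

\begin{theorem}\label{thm:criterion}
If some admissible cycle has $d_L(z)\ne0$, then $K+L=\R^n$. If $K+L=\R^n$, then
some admissible cycle has $d_L(z)=n!$.
\end{theorem}

Section~\ref{sec:cycles} derives both directions from one application of
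Stokes's formula, without homology or barycentric subdivision.

\subsection{The extremal type and the general bound}
All tetrahedra are affinely equivalent, so we work with the regular one,
\[
 T=\{x\in\R^3:g_\nu(x)\le5,\ 1\le\nu\le4\},\qquad \vol(T)=1000/3,
\]
where $g_\nu(x)=\varepsilon^\nu\cdot x$ and
\[
 \varepsilon^1=(-1,-1,-1),\quad \varepsilon^2=(1,1,-1),\quad
 \varepsilon^3=(1,-1,1),\quad \varepsilon^4=(-1,1,1).
\]
Let $\Lambda=\{(i,j,k)\in\Z^3:i\equiv j\equiv k\pmod 2\}$, a lattice of
covolume four. Every lattice has the form $M\Lambda$. We shall see that the
$84$-shape corresponds to the diagonal matrix $M_*=\diag(2,3,7)$.

Put $E_\nu=\diag(\varepsilon^\nu)$. Let $\cone$ be the set of invertible
matrices $M$ such that, for each $\nu$, the column sums $\alpha,\beta,\gamma$
of $E_\nu ME_\nu$ satisfy
\begin{equation}\label{eq:cone}
 \alpha\le\beta\le2\alpha,\qquad \alpha+\beta\le\gamma\le3\alpha+\beta .
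\end{equation}
These are the sixteen cone inequalities of the extremal type
in~\cite[Appendix~C.5]{Xue}, rewritten in our coordinates.

\begin{theorem}\label{thm:sharp}
\textup{(a)} The translates $T+M_*\Lambda$ cover $\R^3$, with density $125/63$.

\textup{(b)} If $M\in\cone$ and $T+M\Lambda=\R^3$, then the density is at least
$125/63$. Equality holds only for $M=M_*$.
\end{theorem}

In~\cite{Xue}, part~(a) is checked by cancelling $52$ triangular faces.
Part~(b) is obtained there from an identity with $215$ computed weights, and
its equality case from the rank of a $213\times165$ matrix. Here we use the
three half-turns of $T$ instead. Since $M_*$ is an interior point of $\cone$,
part~(b) also gives the local optimality theorem of~\cite{FL}.

To deduce Xue's theorem one must still show that every covering lattice of
density at most $125/63$ is, up to a symmetry of $T$, of the form $M\Lambda$
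with $M\in\cone$. This is the largest part of~\cite{Xue}, and we have no other
proof of it. For arbitrary lattices we prove the following bound, which
slightly improves the value $27/16$ of~\cite{WX}.

\begin{theorem}\label{thm:general}
Every lattice covering by a tetrahedron has density greater than $12/7$.
\end{theorem}

\section{Cycles and their multiplicities}\label{sec:cycles}
Let $C=\sum n_SS$ be a locally finite integer combination of oriented
$n$-simplices in $\R^n$, of bounded diameter, with $\partial C=0$. Write
$\sgn S\in\{0,\pm1\}$ for the sign of the determinant of $S$. The
\emph{multiplicity} of $C$ is the function
$m_C=\sum n_S(\sgn S)\mathbf 1_{\conv S}$. Applying a map $\varphi$ to all
vertices gives another such cycle $\varphi C$, provided that $\varphi(v)-v$
is bounded.

\begin{lemma}\label{lem:degree}
The function $m_C$ is almost everywhere equal to a constant $\deg C$.
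If $\varphi(v)-v$ is bounded, then $\deg\varphi C=\deg C$.
\end{lemma}
\begin{proof}
Let $\eta$ be a smooth $(n-1)$-form of compact support. Stokes's formula holds
on every affine simplex, degenerate or not, so
$\int m_C\,d\eta=\int_{\partial C}\eta=0$. Thus all distributional partial
derivatives of $m_C$ vanish.

Now apply $\varphi$ only to the vertices in a large ball. The resulting cycle
has multiplicity $m_{\varphi C}$ near the centre of the ball and $m_C$ far
outside it. Its multiplicity is constant, so the two degrees agree.
\end{proof}

If $C$ is the sum of all lattice translates of an admissible cycle $z$,
integration over a fundamental domain gives $\deg C=d_L(z)/n!$.
It remains to choose $\varphi$. The first choice below adapts the separation
argument of Balitskiy~\cite[Lemma~5.3]{Bal}, and the second is the labelling
of Lian and Xue~\cite[Section~3]{LXoct}. Multiplicities modulo two are used
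for a similar purpose in~\cite{LXmin}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $z$ be an admissible cycle, with $C$ as above, and suppose that $K+L$
misses a point. After translating $K$, this point is $0$. Let $\varphi(v)$ be
the point of $K+v$ nearest to $0$. If $x$ is a common point of
$K+v_0,\dots,K+v_n$, then
$x\cdot\varphi(v_i)\ge|\varphi(v_i)|^2>0$ for every $i$. Hence no simplex of
$\varphi C$ contains $0$. By local finiteness $m_{\varphi C}$ vanishes near
$0$, and Lemma~\ref{lem:degree} gives $d_L(z)=0$.

Conversely, suppose $K+L=\R^n$, and let $K_\epsilon$ be the closed
$\epsilon$-neighbourhood of $K$. Modulo $L$, only finitely many sets are
admissible for $K_1$. By compactness, $K_\epsilon$ and $K$ therefore have the
same admissible sets for some $\epsilon>0$. Let $C$ be a positively oriented
$L$-periodic triangulation with simplices of diameter less than $\epsilon$.
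For each vertex $p$ choose $\varphi(p)\in L$ with $p\in K+\varphi(p)$, so that
$\varphi$ commutes with translations by $L$. The labels of a simplex are
admissible for $K_\epsilon$, hence for $K$. Since
$\deg\varphi C=\deg C=1$, the cycle $\varphi C$ modulo $L$ has $d_L=n!$.
\end{proof}

\section{The body-centred covering}\label{sec:covering}
The lattice $M_*\Lambda$ is generated by $(4,0,0)$, $(0,6,0)$ and $(2,3,7)$.
Its covolume is $168$, and $\vol(T)/168=125/63$. The map
$\frac12(g_1,g_4,g_3)$ sends the generators to $(-2,-2,2)$, $(-3,3,-3)$ and
$(-6,4,3)$. These form a basis of the solutions of
$35x+9y+2z\equiv0\pmod{84}$, the congruence that describes the $84$-shape
in~\cite{Xue}. We verify the covering in horizontal planes.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Put $u=(x_1+x_2)/2$ and $v=(x_1-x_2)/2$. The section of $T$ at height $x_3$ is
the centred rectangle with sides $(5+x_3)\times(5-x_3)$ in the $(u,v)$-plane.
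The lattice points at height zero form the lattice
\[
 \Gamma=\Z(2,2)+\Z(3,-3)=\{(u,v)\in\Z^2:u+5v\equiv0\pmod{12}\},
\]
which is invariant under the interchange of $u$ and $v$. The next layer is
$\Gamma'=\Gamma+(\frac52,-\frac12)$, at height seven.

\emph{Heights covered by one layer.}
The form $u+5v$ takes every residue modulo $12$ on a $5\times3$ block of
integer points, and also on a $7\times2$ block. Hence a rectangle of either
size covers the plane by $\Gamma$. For $0\le x_3\le3$ the section of $T$
contains one of them. Interchanging $u$ and $v$, we see that the layer at
height zero covers $|x_3|\le3$. By periodicity, only the heights $3+e$ with
$0<e<1$ remain.

\emph{Heights covered by two layers.}
At such a height the lower layer supplies rectangles of size
$(8+e)\times(2-e)$. If $v$ has distance at least $e/2$ from $\Z$, the rectangles
of two consecutive rows of $\Gamma$ reach the horizontal line at $v$. Their
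centres have $u$-coordinates with alternating gaps $5$ and $7$, so they cover
this line. On the other lines we use the nearest row, whose gaps are $12$.
Thus the points missed by the lower layer lie in
\[
 \Gamma+(6,0)+\{|u|<2-\tfrac e2,\ |v|<\tfrac e2\}.
\]
Interchange $u$ and $v$ and replace $e$ by $1-e$. The points missed by the upper
layer then lie in
\[
 \Gamma'+(0,6)+\{|u|<\tfrac{1-e}2,\ |v|<\tfrac{3+e}2\}.
\]
Since $(6,-6)\in\Gamma$, a point missed by both layers would give a point of
$\Gamma'$ with $\max(|u|,|v|)<5/2$. But on $\Gamma'$ we have $|x_1|\ge2$ and
$|x_2|\ge3$, so $\max(|u|,|v|)=(|x_1|+|x_2|)/2\ge5/2$.
\end{proof}

\section{The determinant on the extremal type}\label{sec:sharp}
If $T+L=\R^3$, then every translate of $T$ meets $L$, because $L=-L$. The open
set $\{g_\nu<t_\nu,\ 1\le\nu\le4\}$ contains a translate of $T$ when
$\sum t_\nu>20$. Hence
\begin{equation}\label{eq:size}
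 L\cap\{g_\nu<t_\nu,\ 1\le\nu\le4\}=\varnothing
 \quad\Longrightarrow\quad t_1+t_2+t_3+t_4\le20 .
\end{equation}
This is the only consequence of covering that we use from now on.

\subsection{Three lattice-free tetrahedra}
For $W=(w_1,w_2,w_3,w_4)\in\Lambda^4$ put
\[
 U(W)=\{y\in\R^3:g_\nu(y)<g_\nu(Mw_\nu),\ 1\le\nu\le4\}.
\]
In the following table, $W_1,W_2,W_3$ are three of the thirteen cells of the
$84$-shape listed in~\cite{Xue}. The quadruple $W_0$ is auxiliary.
\[
\begin{array}{c|cccc}
 &w_1&w_2&w_3&w_4\\ \hline
 W_0&0&(2,0,0)&(4,-2,0)&(3,1,1)\\
 W_1&0&(0,2,0)&(2,0,0)&(-2,2,0)\\
 W_2&0&(2,0,0)&(1,-1,1)&(3,1,1)\\
 W_3&0&(2,0,0)&(4,-2,0)&(1,-1,1)
\end{array}
\]

\begin{lemma}\label{lem:empty}
For $M\in\cone$, the sets $U(W_1)$, $U(W_2)$ and $U(W_3)$ contain no point of
$M\Lambda$.
\end{lemma}
\begin{proof}
Write $y_\pm=\max(\pm y,0)$. Fix $\nu$, and let $\alpha,\beta,\gamma$ be as
in~\eqref{eq:cone}. Since $M$ is invertible, $\alpha>0$. Thus
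$\beta=(1+\xi)\alpha$ and $\gamma=(2+\xi+2\zeta)\alpha$ with
$\xi,\zeta\in[0,1]$. For $x\in\Lambda$ and $E_\nu x=(I,J,K)$,
\[
 g_\nu(Mx)=\alpha I+\beta J+\gamma K
 \ge\alpha\bigl(I+J+2K-(J+K)_--2K_-\bigr).
\]
The bracket is an even integer, so it is at most $-2$ if $g_\nu(Mx)<0$.
For $x=(i,j,k)$ introduce the integers
\[
 h=\tfrac{i+j}2,\quad m=\tfrac{i-j}2,\quad s=\tfrac{j+k}2,\quad t=\tfrac{j-k}2,
\]
which satisfy $s=t+k$ and $h=m+2t+k=m+2s-k$. The four implications become
\begin{align*}
 g_1(Mx)<0&\ \Longrightarrow\ h\ge1-k-k_+-s_+,\\
 g_2(Mx)<0&\ \Longrightarrow\ h\le-1+k+k_++t_-,\\
 g_3(Mx)<0&\ \Longrightarrow\ m\le-1-k+k_-+t_+,\\
 g_4(Mx)<0&\ \Longrightarrow\ m\ge1+k-k_--s_- .
\end{align*}
If $Mx\in U(W)$, the $\nu$th implication applies to $x-w_\nu$.

\emph{The quadruple $W_1$.}
For $k\ge1$ we obtain
\[
 1-2k-s_+\le h\le2k+(1-t)_+,\qquad k-1-(1-s)_+\le m\le t_+-k .
\]
If $t\ge1$, then $s\ge1$ and $h=m+2t+k\ge2k+1$. If $t\le0$, the bounds on $m$
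force $s\le0$, and $h=m+2s-k\le-2k$. Both contradict the bounds on $h$.
For $k\le0$ we obtain
\[
 1-k-s_+\le h\le k+(1-t)_+,\qquad 2k-1-(1-s)_+\le m\le t_+-2k .
\]
If $s\ge1$, then $t\ge1$ and $h=m+2s-k\ge k+1$. If $s\le0$, the bounds on $h$
force $t\le0$, and $h=m+2t+k\le-k$. Again both are impossible.

\emph{The quadruple $W_0$.}
For $k\le0$ we obtain
\[
 1-k-s_+\le h\le k+t_-,\qquad 2k-(1-s)_+\le m\le2-2k+(t+1)_+ .
\]
If $s\ge1$, then $t\ge1$ and $h=m+2s-k\ge k+2$. If $s\le0$, the bounds on $h$
force $t\le-1$, and $h=m+2t+k\le-k$. Both are impossible. For $k\ge1$ we obtain
\[
 1-2k-s_+\le h\le2k+t_-,\qquad k+1-(1-s)_+\le m\le2-k+(t+1)_+ .
\]
If $t\ge0$, then $s\ge1$ and $h=m+2t+k\ge2k+1$, which is impossible.
If $t\le-1$, the bounds on $m$ give $s\le2-2k\le0$. Then
$1-2k\le h=m+2s-k\le2-2k+2s$, so $s=0$, $k=1$ and $m=1$.
Thus $x=(1,-1,1)$ is the only possibility.

\emph{The quadruples $W_2$ and $W_3$.}
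With the column sums for $\nu=3$ and $\nu=4$, respectively,
\[
 g_3(M(3,-1,-1))=3\alpha+\beta-\gamma\ge0,\qquad
 g_4(M(2,2,0))=2\beta-2\alpha\ge0 .
\]
Hence $U(W_2)$ and $U(W_3)$ lie in $U(W_0)$. Neither contains $M(1,-1,1)$,
which lies on a bounding plane of each.
\end{proof}

\subsection{Inequalities for the entries}
Suppose that $T+M\Lambda=\R^3$, where
\[
 M=\begin{pmatrix}p&a'&b'\\ a&q&c'\\ b&c&r\end{pmatrix}\in\cone .
\]
Lemma~\ref{lem:empty} and~\eqref{eq:size} give $\sum_\nu g_\nu(Mw_\nu)\le20$
for $W_1,W_2,W_3$. These inequalities read
\begin{gather*}
 p+q-a\le5,\qquad q+r-(a'-2a)+b\le10,\\
 5p+q+r-(a'+a)-(b'-3b)+(c'-3c)\le20 .
\end{gather*}
Each $-E_\nu$ preserves both $T$ and $\Lambda$. Hence $E_\nu ME_\nu$ also
belongs to $\cone$ and gives a covering. These conjugations fix $p,q,r$ and
multiply the pairs $(a,a')$, $(b,b')$, $(c,c')$ by any three signs with product
one. Averaging an inequality over two conjugates isolates any one pair, with
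either sign. In the second inequality only two pairs occur, and their signs
can be chosen independently. We obtain
\begin{equation}\label{eq:slack}
\begin{aligned}
 \sigma&:=5-p-q&&\ge|a|,\\
 \tau&:=10-q-r&&\ge|a'-2a|+|b|,\\
 \omega&:=20-5p-q-r&&\ge\max\{|a'+a|,\ |b'-3b|,\ |c'-3c|\}.
\end{aligned}
\end{equation}
The same averaging applied to~\eqref{eq:cone} gives
\begin{align*}
 q-p&\ge\max\{|a'-a|,\ |b|,\ |c|\},\\
 2p-q&\ge\max\{|a'-2a|,\ 2|b|,\ |c|\},\\
 r-p-q&\ge\max\{|a'+a|,\ |b'-b|,\ |c'-c|\},\\
 3p+q-r&\ge\max\{|a'+3a|,\ |b'-3b|,\ |c'-c|\}.
\end{align*}
In particular $0\le p\le q$ and $r\ge p+q$. Adding the first two lines, and
then the last two, shows that
\begin{equation}\label{eq:six}
 \max\{|2a'-3a|,\ 3|b|,\ 2|c|,\ |a'+2a|,\ |b'-2b|,\ |c'-c|\}\le p .
\end{equation}
Consequently
\begin{equation}\label{eq:entries}
 |a|\le\tfrac37p,\quad |a'|\le\tfrac57p,\quad |b|\le\tfrac13p,\quad
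 |b'|\le\tfrac53p,\quad |c|\le\tfrac12p,\quad |c'|\le\tfrac32p .
\end{equation}

\subsection{The sharp bound}
The product $pqr$ is largest when the three slacks in~\eqref{eq:slack} vanish.
We show that the other terms of the determinant cannot make up for what a
positive slack costs. All decimals below are exact.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
The density is $250/(3|\det M|)$, so we must prove $|\det M|\le42$, where
\begin{equation}\label{eq:det}
 \det M=pqr-raa'-qbb'-pcc'+ab'c+a'bc' .
\end{equation}

\emph{The diagonal term.}
Put $\mu=(21p+14q+6r)/126$. Then
\begin{equation}\label{eq:mu}
 126(1-\mu)=8\sigma+3.4\tau+2.6\omega\ge0,\qquad pqr\le42\mu^3,
\end{equation}
the latter by the arithmetic--geometric mean inequality. Moreover
$126\mu\ge27p+20q\ge47p$ and $126\mu\ge35p+6r$, whence
\begin{equation}\label{eq:products}
 p^2\le7.2\mu^2,\qquad pq\le7.35\mu^2,\qquad pr\le18.9\mu^2 .
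\end{equation}
By~\eqref{eq:entries}, together with $p\le q$ and $2p\le r$, each of the last
five terms of~\eqref{eq:det} has absolute value at most $\frac38pqr$. Thus
$\det M\ge-\frac78pqr>-42$.

\emph{The terms with one diagonal entry.}
For $m,n>0$ and real $x,y$ we have
\[
 -(\sqrt m+\sqrt n)^2xy\le(y-mx)(y-nx),
\]
since the difference is $(y+\sqrt{mn}\,x)^2$. For
$(m,n)=(\frac32,2),(2,3),(1,3)$ the number $(\sqrt m+\sqrt n)^2$ exceeds $6.3$,
$9.8$ and $7.2$, respectively. Take $(x,y)=(a,a'),(b,b'),(c,c')$ in these three
cases. By~\eqref{eq:slack}, \eqref{eq:six} and~\eqref{eq:products},
\begin{gather*}
 -raa'\le\frac{pr\,|a'-2a|}{12.6}\le1.5\mu^2|a'-2a|,\\
 -qbb'\le\frac{pq\,\omega}{9.8}\le0.75\mu^2\omega,\qquad
 -pcc'\le\frac{p^2\omega}{7.2}\le\mu^2\omega .
\end{gather*}

\emph{The terms with no diagonal entry.}
First, $|ab'c|\le\frac56p^2\sigma\le6\mu^2\sigma$. Next, average the bounds
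$|a'b|\le\frac57p|b|$ and $|a'b|\le\frac13p|a'|$ with weights $\frac25$ and
$\frac35$. This gives
\[
 |a'bc'|\le p^2\bigl(\tfrac37|b|+\tfrac3{10}|a'|\bigr)
 \le\mu^2\bigl(3.1|b|+2.2|a'|\bigr).
\]
Since $11a'=7(a'-2a)+4(a'+a)+10a$, we have
$2.2|a'|\le1.4|a'-2a|+0.8\omega+2\sigma$.

The last five terms of~\eqref{eq:det} therefore have sum at most
\[
 \mu^2\bigl(8\sigma+2.9|a'-2a|+3.1|b|+2.55\omega\bigr)
 \le\mu^2(8\sigma+3.4\tau+2.6\omega).
\]
By~\eqref{eq:mu},
\[
 \det M\le42\mu^3+126\mu^2(1-\mu)=42-42(1-\mu)^2(1+2\mu)\le42 .
\]

\emph{Equality.}
If $\det M=42$, then $\mu=1$ and $\sigma=\tau=\omega=0$. By~\eqref{eq:slack},
$(p,q,r)=(2,3,7)$, $a=a'=b=b'=0$ and $c'=3c$. Now $\det M=42-6c^2$, so $c=0$
and $M=M_*$.
\end{proof}

\section{Arbitrary covering lattices}\label{sec:general}
Wang and Xue~\cite{WX} assign each translation vector to one facet of a moving
simplex and average over the position of that simplex. In our notation their
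argument amounts to the next lemma with the constant $3/4$. For a lattice we
improve the constant by removing the overlaps along three short vectors.
Overlaps along lattice vectors are also removed
in~\cite[Section~5]{LXoct} and~\cite[Section~6]{Xue}.

We use two classical facts. A tetrahedron $Q$ satisfies
$\vol(Q-Q)=20\vol(Q)$ \cite{RS}. By Minkowski's second theorem~\cite{GL}, the
successive minima $\lambda_1\le\lambda_2\le\lambda_3$ of an origin-symmetric
convex body $B\subset\R^3$ with respect to $L$ satisfy
$\lambda_1\lambda_2\lambda_3\vol(B)\le8\covol(L)$.

\begin{lemma}\label{lem:mean}
Let $Q$ be a tetrahedron containing $0$, and let $\delta(x)$ be the least
$t\ge0$ for which $x+tQ$ meets $L$. The mean of $\delta$ over $\R^3/L$ is
greater than $0.754\,(\covol(L)/\vol(Q))^{1/3}$.
\end{lemma}
\begin{proof}
By scaling we may assume $\vol(Q)=\covol(L)=1$. Let $\ell_1,\dots,\ell_4$ be
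the linear parts of the barycentric coordinates of $Q$. For a finite set $F$
put $\rho(F)=\sum_\nu\max_{v\in F}\ell_\nu(v)$. Comparing the facet
inequalities shows that $\bigcap_{v\in F}(tQ+v)$ has volume $(t-\rho(F))_+^3$.
The norm with unit ball $Q-Q$ is
$\|v\|=\rho(\{0,v\})=\frac12\sum_\nu|\ell_\nu(v)|$. Choose independent
$v_1,v_2,v_3\in L$ whose norms are its successive minima. Then
$\lambda_1\lambda_2\lambda_3\le2/5<0.737^3$.

\emph{The choice of signs.}
For real $x,y$,
\begin{align*}
 \max(0,x,y)+\max(0,-x,-y)&=\tfrac12(|x|+|y|+|x-y|),\\
 \max(0,x,y)+\max(0,x,-y)&\ge x_++|y| .
\end{align*}
Sum these over the four forms $\ell_\nu$. For $i\ne j$, it follows that any two
of the four numbers $\rho(\{0,\pm v_i,\pm v_j\})$ have sum at least
$3\lambda_1$. At most one of them is therefore less than $3\lambda_1/2$, and
this excludes at most two of the eight choices of signs for $v_1,v_2,v_3$.
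There are only three pairs $\{i,j\}$. Hence we may assume
$\rho(\{0,v_i,v_j\})\ge3\lambda_1/2$ for all of them.

\emph{The covered volume.}
Let $\Phi(t)$ be the measure of $\{\delta\le t\}$ in $\R^3/L$. It equals the
measure of the image of $tQ$. Take a linear functional that is positive on
$v_1,v_2,v_3$. If a coset meets $tQ$, its representative in $tQ$ that minimizes
this functional lies in none of the sets $tQ+v_i$. Removing the first of these
sets, or all three, gives
\[
 \Phi(t)\le t^3-(t-\lambda_1)_+^3,\qquad
 \Phi(t)\le t^3-\sum_i(t-\lambda_i)_+^3+3(t-\tfrac32\lambda_1)_+^3 .
\]
Put $s=1.02$. The mean of $\delta$ is at least
$\int_0^s(1-\Phi(t))\,dt\ge s-s^4/4+G/4$, where
\[
 G=\max\Bigl\{(s-\lambda_1)_+^4,\
 \sum_i(s-\lambda_i)_+^4-3(s-\tfrac32\lambda_1)_+^4\Bigr\}.
\]
If $\lambda_1\le0.65$, then $G\ge0.37^4>0.0187$. Otherwise apply Jensen's
inequality to $y\mapsto(s-e^y)_+^4$, which is nonincreasing and is convex for
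$e^y\ge s/4$. It gives $G\ge3(0.283^4-0.045^4)>0.0187$. Since
$s-s^4/4>0.74939$, the mean exceeds $0.754$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $T+L$ be a covering of density $\theta$. Divide $T$ into the four pyramids
$Q_\nu$ with apex $0$ over its facets, and let $\delta_\nu$ be the function of
Lemma~\ref{lem:mean} for $Q_\nu$. Fix $x\in\R^3$. For each $v\in L$, the vector
$v-x$ lies in the cone spanned by some $Q_\nu$, and then
$g_\nu(v-x)\ge5\delta_\nu(x)$. Thus the set
$\{g_\nu<g_\nu(x)+5\delta_\nu(x),\ 1\le\nu\le4\}$ misses $L$. Since
$\sum_\nu g_\nu=0$, \eqref{eq:size} gives $\sum_\nu\delta_\nu(x)\le4$.

Each pyramid has volume $\theta\covol(L)/4$. Averaging over $x$ gives
$0.754\,(4/\theta)^{1/3}<1$, and hence $\theta>4\cdot0.754^3>12/7$.
\end{proof}

\end{document}
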